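\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\x}{\mathbf{x}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{STFT Phase Retrieval with Small Overlap: Stability Limits and Recovery Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almost every signal is determined by its Short-Time Fourier Transform (STFT) magnitude once adjacent windows share a single sample. Guarantees for efficient recovery, however, have required them to share half their samples. We determine how much overlap is needed in the presence of noise. For a signal of length $N$, a window of length $W$ and an overlap of $T$ samples, the tolerable noise level is $e^{-\Theta(W/T)}$, up to factors polynomial in $N$. Hence inverse-polynomial noise can be tolerated precisely when $T$ is at least of order $W/\log N$. For every fixed overlap fraction, however small, we give a stable polynomial-time algorithm that works for any non-vanishing window and any randomly perturbed signal. The number of measurements can be arbitrarily close to the minimum of $2N$. The algorithm starts from either $T$ known samples or about $\log_2T$ extra window positions at the boundary. We also prove that semidefinite relaxation fails at small overlap.
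\end{abstract}

\section{Introduction}

Optical detectors record intensities and lose the phase, and many audio systems retain only a spectrogram. A single Fourier magnitude does not determine a one-dimensional signal, since exponentially many signals share it \cite{beinert}. In ptychography \cite{rodenburg} and speech processing \cite{griffin}, this ambiguity is removed by sliding a window across the signal and recording the Fourier magnitudes of overlapping sections. Overlap costs exposures, so it matters how little of it will do.

Jaganathan, Eldar and Hassibi \cite{jeh} showed that one shared sample makes almost every signal identifiable. Their guarantee for the semidefinite program STliFT, like the earlier sequential method of Nawab, Quatieri and Lim \cite{nawab}, requires an overlap of half a window and a known initial piece of the signal. In their simulations, STliFT breaks down abruptly below half overlap. They asked for a stability analysis and for an account of this transition. The gap between algebraic uniqueness and provable, noise-tolerant algorithms is also stressed in the survey \cite{survey}.

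We study the whole range between one sample and half a window. Let $T$ be the overlap and $W$ the window length. There are two main results.

{\em (i) Stability limits:} Known instabilities of STFT phase retrieval come from specially constructed signals \cite{alaifarigrohs,iwen}. We show that small overlap makes {\em typical} signals unrecoverable. If the noise level exceeds $N^2e^{-cW/T}$, then no estimator recovers a white Gaussian signal with small relative error (Theorem \ref{converse}). In particular, uniqueness from one shared sample is exponentially fragile.

{\em (ii) Recovery algorithms:} Error bounds are available for unit shifts \cite{beb,aw} and for several windows \cite{ay}. Large shifts are treated in \cite{preskitt} by solving for a banded part of $\x\x^*$, which takes on the order of $NW$ measurements. To our knowledge, no stable polynomial-time method was known for a single long window with less than half overlap. We give an algorithm that tolerates noise $e^{-CW/T}/\mathrm{poly}(N)$, which matches (i) (Theorem \ref{main}). Below this level, its error is at most a polynomial factor times the noise, whatever the overlap. For every fixed $\tau>0$, it can be run in polynomial time on $(2+\tau)N$ measurements (Corollary \ref{cor1}), compared with $(4+o(1))N$ noiseless measurements in \cite{jeh}. STliFT provably fails at small overlap (Proposition \ref{sdp}). Thus half overlap is a barrier neither to stability nor to polynomial-time recovery.

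The algorithm borrows two ideas. Power sums of roots turn a choice of polynomial factors into linear equations in binary unknowns, as in van Hoeij's factoring algorithm \cite{hoeij}. Local equations in binary unknowns can be solved by dynamic programming, as in Forney's treatment of intersymbol interference \cite{forney}. We show that the overlap supplies such equations, that they can be localized in frequency, and that their solution is robustly unique.

Section II fixes the model. Section III gives the stability limit and Section IV the algorithm. Section V lists open problems. The longer proofs are in the Appendix.

\section{Problem Setup}

Let $\x=(x[0],\ldots,x[N-1])$ be a complex signal. Let $\w$ be a window of length $W\le N$, scaled so that $1/\kappa\le|w[k]|\le1$. The {\em section} at position $t$ consists of the numbers $x[j]w[j-t]$ with $j\in[t,t+W)\cap[0,N)$. Fix an overlap $1\le T<W$ and put $L=W-T$. We use the positions $rL$ for $0\le r<R=\lceil(N-T)/L\rceil$.

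These are preceded by a {\em lead-in}, in which the window overhangs the left end of the signal and covers its first $1,2,4,\ldots,T$ samples. The last lead-in position is the grid point $-L$, so only $\lceil\log_2T\rceil$ positions are off the grid. The lead-in can be omitted if the first $T$ samples are known.

For a section with entries $y_0,\ldots,y_n$, set
\[
Y(z)=\sum_{k=0}^ny_kz^k,\quad Y^*(z)=\sum_{k=0}^n\bar y_{n-k}z^k,\quad F=YY^*.
\]
We observe $|Y|^2$ at $2n+1$ or more equispaced points of the unit circle. {\em Noise of level $\varepsilon$} means an arbitrary error of modulus at most $\varepsilon$ in each observation. Since $F=z^n|Y|^2$ on the circle, an inverse DFT gives each coefficient of $F$ to within $\varepsilon$. With $2n+1$ points per section and $T\le W/2$, the number of measurements is at most
\begin{equation}\label{count}
2\big(N+(R-1)T+3T\big)\le(2+10T/W)N .
\end{equation}

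The roots of $F$ come in pairs $\beta,1/\bar\beta$. If $F$ has $n$ simple roots $\beta_1,\ldots,\beta_n$ in the open unit disc, then
\begin{equation}\label{flip}
Y(z)=a\prod_{i\in I}(z-\beta_i)\prod_{i\notin I}(1-\bar\beta_iz)
\end{equation}
for a scalar $a$ and a set $I\subseteq\{1,\ldots,n\}$. All $2^n$ sets $I$ give the same $F$ \cite{beinert}. The overlap has to single out the correct one.

Norms of signals and of coefficient vectors are Euclidean, and $\dist(\x,\mathbf y)=\min_\phi\|\x-e^{i\phi}\mathbf y\|$. A signal is {\em white} if its entries are independent standard complex Gaussians.

\begin{table*}[t]
\centering
\caption{Guarantees for a single non-vanishing window.}
\begin{tabular}{|l|l|l|}
\hline
Overlap & Result & Initial information\\ \hline
$T\ge1$ & Uniqueness for almost all signals, no noise \cite{jeh} & none\\
$T\ge W/2$ & Sequential recovery, no noise \cite{nawab} & $L$ samples\\
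$T\ge W/2$ & Recovery by STliFT, no noise \cite{jeh} & $\lfloor L/2\rfloor+1$ samples\\ \hline
$T\ge\tau W$, any fixed $\tau>0$ & Polynomial time, inverse-polynomial noise [Corollary \ref{cor1}] & lead-in or $T$ samples\\
$T\ge1$ & Recovery at noise $e^{-CW/T}/\mathrm{poly}(N)$ [Theorem \ref{main}] & lead-in or $T$ samples\\
$T\le cW$ & No recovery at noise $N^2e^{-cW/T}$, windows as in (\ref{bv}) [Theorem \ref{converse}] & even with both\\ \hline
\end{tabular}
\end{table*}

\section{Stability Limits}

Put $D_k=|w[k]|^{-2}$. In this section we assume that
\begin{equation}\label{bv}
1\le D_k\le V,\qquad\sum_{k=0}^{W-2}|D_k-D_{k+1}|\le V .
\end{equation}
This holds with $V$ independent of $W$ for rectangular and Hamming windows, and for all windows of constant modulus.

\begin{thm}\label{converse}
For every $V$ there is $c>0$ with the following property. Suppose that
\begin{enumerate}[(i)]
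\item $\w$ satisfies (\ref{bv}),
\item $N\ge2W$ and $T\le cW$,
\item $\varepsilon\ge N^2e^{-cW/T}$.
\end{enumerate}
Consider any estimator $\hat\x$, which may also use the exact first $T$ samples. Let $\mathcal G$ be a measurable set of signals on which $\dist(\hat\x,\x)\le c\sqrt N$ for all noise of level $\varepsilon$. Then a white signal belongs to $\mathcal G$ with probability at most $e^{-cN/W}$.
\end{thm}
\begin{proof}
We give an outline here and the details in Section \ref{appA}. Given the Fourier magnitude of a section, the set $I$ in (\ref{flip}) still has entropy of order $W$. The shared samples, known to precision $\delta$, carry only $O(T\log(1/\delta))$ information. When $\delta=e^{-cW/T}$, we can therefore resample the section so that a constant fraction of its roots is reflected, while its neighbors hardly change. Reflecting that many roots moves the section by a constant fraction of its norm.
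\end{proof}

A white signal has norm about $\sqrt N$, so the theorem rules out even a small constant relative error.

\section{Recovery Algorithms}

\subsection{Semidefinite relaxation}

STliFT \cite{jeh} minimizes the trace over positive semidefinite matrices $\mathbf X$ that satisfy the linear equations which the measurements impose on $\x\x^*$. We first show that small overlap calls for a different method.

\begin{prop}\label{sdp}
Let $|w[k]|=1$ for all $k$, $N\ge2W$ and $T\le W/10$, and let $\x$ be white. Even without noise and with the first $T$ samples known, $\x\x^*$ is the unique solution of STliFT with probability at most $0.97^{N/(8W)}$.
\end{prop}
\begin{proof}
Take a section of full length with $r$ odd, and let $n=W-1$. The process $g(\theta)=\operatorname{Re}(e^{-in\theta/2}Y(e^{i\theta}))$ is stationary and Gaussian. Its zeros $\theta_1,\ldots,\theta_m$ in $[0,2\pi)$ are almost surely simple, and $m\equiv n\pmod 2$. Rice's formula \cite{azais} gives $\E m=\sqrt{(W^2-1)/3}$. By Markov's inequality, $m\le n-4T$ with probability at least $0.03$.

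Suppose this occurs. Let $h(\theta)=\pm\prod_j\sin\frac{\theta-\theta_j}2$, with the sign chosen so that $g/h$ is everywhere negative. Then $H=e^{in\theta/2}h$ has integer frequencies in $[2T,n-2T]$. For small $t>0$,
\[
|Y|^2-|Y+tH|^2=-2tgh-t^2h^2
\]
is a nonnegative trigonometric polynomial of degree at most $n-2T$. By the Fej\'er--Riesz theorem it equals $|H_2|^2$, where $H_2$ has frequencies in $[T,n-T]$. The corresponding samples belong to no other section.

Let $\x_1$ be $\x$ with $Y$ replaced by $Y+tH$. Let $\x_2$ have section $H_2$ and vanish elsewhere. Then $\x_1\x_1^*+\x_2\x_2^*$ is feasible, has the same trace as $\x\x^*$, and differs from it. Finally, the odd sections of full length are independent, and there are at least $N/(8W)$ of them.
\end{proof}

\subsection{Root decoding algorithm}

Suppose that the first $T$ coefficients of $Y$ are known from the preceding section. For $\beta=e^{-d+i\theta}$ with $d>0$, define
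\begin{equation}\label{vk}
v_k(\beta)=\int_{-d}^{d}e^{k(t+i\theta)}\,dt .
\end{equation}
Thus $v_0=2d$, $v_k=(\bar\beta^{-k}-\beta^k)/k$ for $k\ge1$, and $v_{-k}=\bar v_k$. By Newton's identities, $F$ and the known coefficients determine $\sum_{i\in I}v_k(\beta_i)$ for $|k|<T$.

There are far fewer of these equations than roots. However, they are low-pass measurements of a binary sequence arranged around the circle. After filtering, each equation involves only the roots in a short arc. Algorithm \ref{alg} exploits this. Its thresholds are specified in Section \ref{appB}.

\begin{algorithm}[h]
\caption{Root decoding of one section}\label{alg}
\textbf{Input:} Approximations $\tilde F$ of $F$ and $\tilde U$ of $U=\sum_{k<T}y_kz^k$.\\
\textbf{Output:} An estimate $\hat Y$ of $Y$.
\begin{enumerate}
\item Compute the roots $\tilde\beta_i$ of $\tilde F$ in the unit disc.
\item For roots far from the circle, put $i$ in $I$ if $\tilde U(\tilde\beta_i)$ is small. Let $\mathcal S$ index the remaining roots.
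\item From the roots of $\tilde U$, estimate $m_k=\sum_{i\in I\cap\mathcal S}v_k(\beta_i)$ for $|k|\le T/2$.
\item Localize these equations to arcs, and find $I\cap\mathcal S$ by dynamic programming around the circle.
\item Return the product (\ref{flip}), scaled to the measured norm.
\end{enumerate}
\end{algorithm}

\begin{thm}\label{one}
There are absolute constants $K_0,C_0,C_2$ such that the following holds. Let $K\ge K_0$, $1\le T\le n<K$, $\lambda\ge(n+1)/T$, and
\[
q=\lambda+\log K,\qquad\delta=e^{-C_2q}.
\]
Let $y_0,\ldots,y_n$ be independent complex Gaussians, circular about means of modulus at most $1$, with standard deviations in $[1/K,1]$. With probability at least $1-K^{-2}$, we have $|y_0|\ge K^{-C_0}$, and Algorithm \ref{alg} achieves
\[
\dist(\hat Y,Y)\le K^{C_0}\varepsilon
\]
for all inputs such that, coefficientwise,
\begin{enumerate}[(i)]
\item $\tilde F$ is within $\varepsilon\le\delta$ of $F$,
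\item $\tilde U$ is within $\delta$ of $e^{i\phi}U$ for some $\phi$.
\end{enumerate}
It uses two root computations and $e^{O(\lambda q)}$ further operations.
\end{thm}
\begin{proof}
See Section \ref{appB}.
\end{proof}

The exact roots of a polynomial within $\varepsilon$ of the input can be computed in time polynomial in the degree and $\log(K/\varepsilon)$ \cite{pan}. This discrepancy can be counted as noise.

The output error in Theorem \ref{one} does not involve the error in $\tilde U$, which is used only to make discrete decisions. This keeps errors from being amplified from one section to the next. We state the resulting guarantee in the smoothed model of Spielman and Teng \cite{spielman}.

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds. Let $\x=\x_0+\sigma\mathbf g$, where $\x_0$ is any signal with $|x_0[j]|\le1$, $\mathbf g$ is white and $0<\sigma\le1$. Let $0<\gamma<1$ and $K=N\kappa/(\sigma\gamma)$. With probability at least $1-\gamma$, for all noise of level
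\[
\varepsilon\le K^{-C}e^{-CW/T},
\]
decoding the sections in order gives an estimate with
\[
\dist(\hat\x,\x)\le K^C\varepsilon .
\]
Apart from root computations, it takes $(Ke^{W/T})^{CW/T}$ operations.
\end{thm}
\begin{proof}
Replacing $K$ by a fixed power, we may assume $K\ge K_0$. Each section after the first begins with samples that belong to its predecessor. These make up at least a fraction $1/\lambda$ of the section, where $\lambda=2W/T$. There are at most $2N$ sections, so the conclusion of Theorem \ref{one} holds for all of them with probability at least $1-2N/K^2\ge1-\gamma$.

The first section is a single sample of modulus at least $K^{-C_0-1}$. A square root recovers it, up to phase, with error $K^{O(1)}\varepsilon$. Suppose that a section has been recovered up to phase. Dividing by one window and multiplying by the next increases the error by a factor at most $\kappa$. For large $C$, this gives an input $\tilde U$ of accuracy $\delta$, so the next section is recovered with error $K^{C_0}\varepsilon$. By induction, this holds for all later sections.

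Align the phase of each section with that of its predecessor at their first common sample, which has modulus at least $K^{-C_0}$. Each alignment adds a phase error of $K^{O(1)}\varepsilon$, and there are at most $2N$ of them. Dividing by the window gives $\hat\x$.
\end{proof}

\begin{cor}\label{cor1}
Fix $0<\tau\le1/2$ and let $T=\tau W$. For any non-vanishing window, the signals of Theorem \ref{main} are recovered from at most $(2+10\tau)N$ measurements. The running time, the inverse noise tolerance and the noise amplification are polynomial in $K$.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with (\ref{count}).
\end{proof}

The constant $2$ cannot be lowered, since a signal modulo phase has $2N-1$ real parameters.

\begin{cor}\label{cor2}
Let $N\to\infty$ with $N\ge2W$, let the windows satisfy (\ref{bv}) with $V$ fixed, and let $\x$ be white. The following are equivalent:
\begin{enumerate}[(i)]
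\item For some fixed $a$, some estimator has error $o(\sqrt N)$ under all noise of level $N^{-a}$, with probability tending to one.
\item $W/T=O(\log N)$.
\end{enumerate}
\end{cor}
\begin{proof}
If (ii) holds, apply Theorem \ref{main} with $\gamma=1/N$. Otherwise $W/(T\log N)\to\infty$ along a subsequence, and Theorem \ref{converse} applies along it for every $a$.
\end{proof}

\section{Conclusions and Future Directions}

An overlap of one sample gives uniqueness. An overlap of order $W/\log N$ is necessary and sufficient for tolerating inverse-polynomial noise. Any fixed overlap fraction allows stable recovery in polynomial time.

Several questions remain. At $T=W/\log N$ our algorithm takes time $N^{O(\log N)}$, and we do not know whether polynomial time is possible there. Our exponents are large, and we make no claim about practical performance. It would be useful to remove the lead-in, and to find the sharp constant in $e^{-\Theta(W/T)}$. We have not addressed the conjecture of \cite{jeh} on STliFT for $T\ge W/2$.

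\section*{Appendix}

\section{Proof of Theorem \ref{converse}}\label{appA}

In this section, constants depend only on $V$ unless indicated. The degree $n=W-1$ is large, because $W\ge1/c$. Let $Y$ be a section of full length of a white signal. Its density is proportional to $e^{-Q(Y)}$, where $Q(Y)=\sum_kD_k|y_k|^2$. Almost surely, (\ref{flip}) holds with roots $\beta_i$ of distinct arguments. We label them by argument.

\subsection{A typical root}

For $|\alpha|<1$, let $\E_\alpha$ denote expectation over the Gaussian polynomial $G=\sum_{k<n}g_kz^k$ with density proportional to $e^{-Q((z-\alpha)G)}$. Equivalently, $(z-\alpha)G$ is $Y$ conditioned on $Y(\alpha)=0$. We form $G^*$ in degree $n-1$.

The map $(\alpha,G)\mapsto(z-\alpha)G$ has real Jacobian $|G(\alpha)|^2$. Changing variables gives the Kac--Rice formula
\begin{equation}\label{palm}
\E\sum_{i\in I}\Psi\Big(\beta_i,\frac Y{z-\beta_i}\Big)=\int\frac{\E_\alpha[|G(\alpha)|^2\Psi(\alpha,G)]}{\E_\alpha|G(\alpha)|^2}\,d\nu(\alpha)
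\end{equation}
for $\Psi\ge0$, where $\nu$ is the expected counting measure of the roots of $Y$ in the disc. By Cauchy--Schwarz, the integrand is at most $(2\E_\alpha\Psi^2)^{1/2}$.

The Edelman--Kostlan formula \cite[Section 2.4]{hough} states that
\[
\mu(r):=\nu\{|\alpha|\le r\}=\frac{\sum_kk\,r^{2k}/D_k}{\sum_kr^{2k}/D_k}.
\]
The derivative of $\mu$ in $\log r$ is twice the variance of a distribution on $[0,n]$, so it is at most $n^2/2$. Together with a comparison to the case $D_k\equiv1$, this gives, for $t>0$,
\begin{equation}\label{mu}
\begin{gathered}
\mu(1)\ge\frac n{2V},\qquad\mu(e^{-t/n})\le\frac{Vn}{2t},\\
\mu(1)-\mu(e^{-1/(tn)})\le\frac n{2t}.
\end{gathered}
\end{equation}

\begin{lem}\label{var}
Under $\E_\alpha$, both $G(\alpha)$ and $G^*(\alpha)$ are centered complex Gaussians with variance in $[s^2/V,s^2]$, for some $s^2\ge|\alpha|^{2n}n^3/12$.
\end{lem}
\begin{proof}
If $D_k\equiv1$, the law of $G$ is invariant under $G\mapsto G^*$, because $|G|=|G^*|$ on the circle. Both variances then equal the variance of $Y'(\alpha)$ given $Y(\alpha)=0$. For $\alpha\neq 0$ this is
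\[
s^2=\min_b\sum_k|k-b|^2|\alpha|^{2k-2}\ge|\alpha|^{2n}n^3/12 .
\]
In general, use $\|Y\|^2\le Q(Y)\le V\|Y\|^2$.
\end{proof}

\subsection{Entropy of the ambiguity}

\begin{lem}\label{entropy}
The conditional entropy satisfies $H(I\mid F)\ge c_1n$ for some $c_1>0$.
\end{lem}
\begin{proof}
Let $\pi$ be the conditional law of $I$ given $F$, and put $\ell_i=\log[\pi(I\triangle\{i\})/\pi(I)]$. We bound the entropy below by the erasure entropy \cite{verdu}. With $s_i=1_{i\in I}$, the chain rule gives
\begin{align*}
H(I\mid F)&\ge\sum_iH\big(s_i\mid F,(s_j)_{j\ne i}\big)\\
&=\E\sum_i\log(1+e^{\ell_i})\ \ge\ \E\sum_{i\in I}\log(1+e^{\ell_i}).
\end{align*}

For $i\in I$, write $\alpha=\beta_i$ and $Y=(z-\alpha)G$. Reflecting this root gives $(1-\bar\alpha z)G=((z-\alpha)G^*)^*$, whose Jacobian in $(\alpha,G)$ is $|G^*(\alpha)|^2$. The reflection preserves $F$. Hence $e^{\ell_i}$ is the ratio of the Jacobians times the ratio of the densities. Expanding the two values of $Q$, in which the cross terms agree, we get
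\[
\ell_i=\log\frac{|G^*(\alpha)|^2}{|G(\alpha)|^2}-(1-|\alpha|^2)\sum_{k<n}(D_k-D_{k+1})|g_k|^2 .
\]

By Lemma \ref{var}, the first term has bounded second moment under $\E_\alpha$. Next, $g_k=\sum_{j>k}\alpha^{j-k-1}y_j$, and conditioning does not increase a Gaussian variance. So $\E_\alpha|g_k|^2\le(1-|\alpha|^2)^{-1}$, and the second term has $L^2$ norm at most $\sqrt2V$.

The weighted mean of $|\ell_i|$ in (\ref{palm}) is therefore at most a constant $C$, for every $\alpha$. By convexity, the weighted mean of $\log(1+e^{\ell_i})$ is at least $\log(1+e^{-C})$. Integrate and use $\mu(1)\ge n/(2V)$.
\end{proof}

\subsection{Resampling}

Put $\delta=e^{-cW/T}$ and partition $\mathbb R^{4T}$ into cubes of side $\delta$. Let $S$ be the cube containing the first $T$ and last $T$ samples of $\x$ in the section. Let $\check Y$ be a conditionally independent copy of $Y$ given $(F,S)$, and let $\check I$ be its set in (\ref{flip}).

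\begin{lem}\label{far}
There is $c_2>0$ such that, for all sufficiently small $c$, $\PP\{\dist(Y,\check Y)\ge c_2\sqrt n\}\ge c_2$.
\end{lem}
\begin{proof}
For small $c$, we have $H(S)\le4T\log(C/\delta)\le c_1n/2$. Hence $H(I\mid F,S)\ge c_1n/2$. Let $p_i=\PP(i\in I\mid F,S)$. The binary entropy of $p$ is at most $2\sqrt{p(1-p)}$, so subadditivity and Cauchy--Schwarz give
\begin{equation}\label{ham}
\E|I\setminus\check I|=\E\sum_ip_i(1-p_i)\ge c_1^2n/16 .
\end{equation}

Call a root $\alpha$ of $Y$ in the disc {\em good} if
\[
e^{-t/n}\le|\alpha|\le e^{-1/(tn)}\quad\text{and}\quad|Y^*(\alpha)|\ge\tau\sqrt n .
\]
By (\ref{mu}), at most $Vn/t$ roots violate the first condition on average. When it holds, Lemma \ref{var} shows that $Y^*(\alpha)=(1-|\alpha|^2)G^*(\alpha)$ has variance at least $n/C(t)$ under $\E_\alpha$. By (\ref{palm}), at most $C'(t)\tau n$ further roots violate the second condition on average. Fix $t$ large and then $\tau$ small, so that the expected number of roots in the disc that are not good is at most $c_1^2n/32$.

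The good roots are covered by the $n$ discs $B_j$ of radius $(t+\pi)/n$ centered at the $n$th roots of unity $\omega_j$. Every polynomial $f$ of degree at most $n$ satisfies
\begin{equation}\label{sieve}
\sum_j\sup_{2B_j}|f|^2\le Cn^2\sum_j\int_{3B_j}|f|^2\le C'n\|f\|^2 .
\end{equation}
The first step is the sub-mean-value inequality. The second holds because the discs $3B_j$ have bounded overlap and lie in an annulus of width $O(1/n)$ around the circle.

Let $N_j$ be the number of roots of $Y$ in $B_j$. Jensen's formula gives
\[
N_j\log2\le\log^+\frac{\sup_{2B_j}|Y|}{\sqrt n}+\Big|\log\frac{|Y(\omega_j)|}{\sqrt n}\Big| .
\]
Since $Y(\omega_j)$ is Gaussian with variance comparable to $n$, this and (\ref{sieve}) give $\E\sum_jN_j^2\le Cn$.

Let $f=(Y-e^{i\phi}\check Y)^*$, with $\phi$ chosen so that $\|f\|=\dist(Y,\check Y)$. If $i\in I\setminus\check I$, then $\check Y^*(\beta_i)=0$. If $\beta_i$ is also good, then $|f(\beta_i)|\ge\tau\sqrt n$. By (\ref{sieve}), this happens in at most $C\|f\|^2$ discs. By Cauchy--Schwarz, these discs contain at most $C\|f\|(\sum_jN_j^2)^{1/2}$ roots. With (\ref{ham}), we obtain
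\[
c_1^2n/32\le C\sqrt n\,(\E\|f\|^2)^{1/2}.
\]
Thus $\E\|f\|^2\ge c'n$. Also $\E\|f\|^4\le16\,\E\|Y\|^4\le Cn^2$. The Paley--Zygmund inequality completes the proof.
\end{proof}

We now prove the theorem. The odd sections of full length are disjoint, avoid the first $T$ samples, and number at least $N/(8W)$. Resample each of them independently as above, and call the resulting signal $\check\x$. Then $\x$ and $\check\x$ are conditionally independent and identically distributed, given all the pairs $(F,S)$ and the untouched samples. Therefore
\[
\PP(\x\in\mathcal G,\ \check\x\in\mathcal G)\ge\PP(\x\in\mathcal G)^2 .
\]

The resampled sections keep their measurements. In any other section, at most $2T$ samples change, each by at most $\sqrt2\delta$. If $\|\x\|^2\le2N$, each measurement thus changes by at most
\[
3T\delta\,(2\sqrt W\|\x\|+3T\delta)\le N^2\delta\le\varepsilon .
\]
The exact data of $\check\x$ are then admissible data for both signals. If both lie in $\mathcal G$, it follows that $\dist(\x,\check\x)\le2c\sqrt N$.

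On the other hand, $\dist(\x,\check\x)^2$ is at least the sum of $\dist(Y,\check Y)^2$ over the resampled sections. For small $c$, Lemma \ref{far} and Chernoff's bound show that $\dist(\x,\check\x)\le2c\sqrt N$ has probability at most $e^{-c_3N/W}$. Since $\PP(\|\x\|^2>2N)\le e^{-N/4}$ and $W\ge1/c$,
\[
\PP(\x\in\mathcal G)^2\le e^{-N/4}+e^{-c_3N/W}\le e^{-2cN/W}
\]
when $c$ is small enough. \hfill$\square$

\section{Proof of Theorem \ref{one}}\label{appB}

In this section, $a\lesssim b$ means $a\le K^{c}b$ for an absolute constant $c$. These exponents never depend on the constants $C_1$ and $C_2$, which are chosen last and in that order.

\subsection{Regular polynomials}

Call $Y$ {\em regular} if $\max_k|y_k|\le K$, $|y_0y_n|\ge K^{-30}$, and $|F'(\beta)|\ge K^{-30}$ at every root of $F$ with $|\beta|\le1$.

\begin{lem}\label{reg}
$Y$ is regular with probability at least $1-K^{-3}$.
\end{lem}
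\begin{proof}
The first two conditions follow from the Gaussian tail bound and from the bound $K^2/\pi$ on the density of each $y_k$.

At a root $\alpha$ of $Y$, we have $F'(\alpha)=Y'(\alpha)Y^*(\alpha)$. Let $t=K^{-15}$. Fix $y_1,\ldots,y_n$ and change variables from $y_0$ to a root $\alpha$, through $y_0=-\sum_{k\ge1}y_k\alpha^k$. The Jacobian is $|Y'(\alpha)|^2$. So the expected number of roots in the disc with $|Y'(\alpha)|\le t$ is at most $K^2t^2$.

The same substitution gives
\[
Y^*(\alpha)=\sum_{k\ge1}\bar y_k\,\alpha^{n-k}(1-|\alpha|^{2k}),
\]
in which the coefficient of $\bar y_n$ is at least $1-|\alpha|$. The first condition implies $|Y'|\le K^3$ on the disc. The expected number of roots with $|Y'(\alpha)|\le K^3$ and $|Y^*(\alpha)|\le t$ is at most
\[
\frac{K^8}\pi\int_{|\alpha|\le1}\min\Big\{1,\frac{t^2K^2}{(1-|\alpha|)^2}\Big\}\,d^2\alpha\le4tK^9 .
\]
The roots of $Y^*$ are handled by exchanging $Y$ and $Y^*$.
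\end{proof}

\begin{lem}\label{geo}
If $Y$ is regular, then:
\begin{enumerate}[(a)]
\item The $2n$ roots of $F$ are simple and at mutual distance $\gtrsim1$. Moreover, $|\beta_i|\gtrsim1$ and $1-|\beta_i|\gtrsim1$.
\item For $|z|\le1$, $|Y(z)|\gtrsim\min_{Y(\alpha)=0}|z-\alpha|$.
\item A disc of radius $\varrho$ contains $O(n\varrho+\log K)$ of the $\beta_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A root on the circle would be a double root, which is excluded. We have $|F'|,|F''|\lesssim1$ for $|z|\le1+1/n$. Since $|F'(\beta_i)|\gtrsim1$, every other root, including $1/\bar\beta_i$, is at distance $\gtrsim1$ from $\beta_i$. Since $|F(0)|=|y_0y_n|\gtrsim1$, we have $|\beta_i|\gtrsim1$. Reflecting two points out of the disc increases their distance, which covers the remaining pairs.

(b) At a root $\alpha$ of $Y$ in the disc, $|Y'(\alpha)|=|F'(\alpha)/Y^*(\alpha)|\gtrsim1$. At a root $\alpha=1/\bar\beta$ outside it, $|Y'(\alpha)|=|\beta|^{2-n}|(Y^*)'(\beta)|\gtrsim1$. Now use $1/Y(z)=\sum_\alpha1/(Y'(\alpha)(z-\alpha))$.

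(c) Suppose the disc contains $\beta_j$. The function $F(z)/(z-\beta_j)$ has modulus $\gtrsim1$ at $\beta_j$, and modulus $\lesssim e^{8n\varrho}$ within distance $4\varrho$ of $\beta_j$. Jensen's formula bounds the number of its zeros within distance $2\varrho$.
\end{proof}

By (a) and (b), there is an absolute constant $b>0$ such that $|Y(\beta_i)|\ge K^{-b}$ for all $i\notin I$. Call $\beta_i$ {\em shallow} if $|\beta_i|^T\ge K^{-b-4}$. We work in the annulus
\[
\mathcal A=\{z:K^{-b-6}\le|z|^T\le K^{b+6}\},
\]
on which $|z^k|\lesssim1$ for $|k|\le2T$.

For a Laurent polynomial $f=\sum_kf_kz^k$ and $\beta=e^{-d+i\theta}$, write
\[
\langle f,\beta\rangle=\sum_kf_kv_k(\beta)=\int_{-d}^df(e^{t+i\theta})\,dt .
\]
Then
\begin{equation}\label{deriv}
\partial_d\langle f,\beta\rangle=f(\beta)+f(1/\bar\beta).
\end{equation}

\subsection{Interpolation}

Let $A=1200$. Call a set $M$ of indices {\em thin} if every closed disc of radius $\varrho\ge A/T$ contains at most $\varrho T/A$ of the points $\beta_i$, $i\in M$.

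\begin{lem}\label{interp}
Let $Y$ be regular and $T\ge A$. Let $M$ be thin, with $\beta_i\in\mathcal A$ for $i\in M$. For each $j\in M$ there is a polynomial $f_j$, of degree at most $T/4$ and with coefficients $\lesssim1$, such that
\[
f_j(\beta_l)+f_j(1/\bar\beta_l)
\]
equals $1$ for $l=j$ and has modulus at most $K^{-2}$ for all other $l\in M$.
\end{lem}
\begin{proof}
Let $p\ge1$ be an integer. Until $p$ is chosen, the implied exponents do not depend on it. Put $s=s(z)=|z-\beta_j|T/A$. By thinness, the $k$th nearest neighbor of $\beta_j$ in $M$ has $s\ge k$. Also $|1-\bar\beta_l\beta_j|\ge|\beta_l-\beta_j|$, so $s(1/\bar\beta_l)\ge s(\beta_l)$. Define
\[
\Lambda(z)=\frac{1-\bar\beta_jz}{1-|\beta_j|^2}\prod_l\frac{(z-\beta_l)(1-\bar\beta_lz)}{(\beta_j-\beta_l)(1-\bar\beta_l\beta_j)},
\]
where $l$ runs over the $p$ nearest neighbors, or over all of them if there are fewer. On $\mathcal A$,
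\[
|\Lambda(z)|\lesssim\prod_{k=1}^p(1+s/k)^2\le\big(e(1+s/p)\big)^{2p}.
\]

Suppose first that $p>T/A$. Thinness, applied to the unit disc, gives $|M|\le T/A$. So all neighbors occur in $\Lambda$, and we take $f_j=\Lambda$. It has degree at most $2T/A$, and $|f_j|\lesssim(3e)^{2p}$ on the unit circle.

Suppose now that $p\le T/A$. Put $J=\lfloor T/(30p)\rfloor\ge T/(60p)$ and
\[
f_j(z)=\Lambda(z)\bigg(\frac{z^J-\beta_j^J}{J\beta_j^{J-1}(z-\beta_j)}\bigg)^{3p}.
\]
The degree is at most $3pJ\le T/10$. The new factor equals $1$ at $\beta_j$. On $\mathcal A$, its modulus is
\[
\lesssim\min\Big\{1,\frac2{J|z-\beta_j|}\Big\}^{3p}\le\min\Big\{1,\frac p{10s}\Big\}^{3p}.
\]
Hence $|f_j|\lesssim(2e)^{2p}$ where $s\le p$, and $|f_j|\lesssim(4e^2/1000)^p\le e^{-p}$ where $s\ge p$. The neighbors omitted from $\Lambda$, and their reflections, have $s\ge p$.

In both cases, $p=\lceil C\log K\rceil$ with a large absolute constant $C$ gives the result.
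\end{proof}

\subsection{Separation of the moments}

The next lemma is the main step. It shows that a set of roots which admits $e^{O(qm)}$ sign patterns must also satisfy $m$ nearly independent equations.

\begin{lem}\label{sep}
There is an absolute constant $C_1$ such that, with probability at least $1-K^{-2}$, $Y$ is regular and
\begin{equation}\label{gap}
\max_{0\le k\le T/4}\Big|\sum_i\xi_iv_k(\beta_i)\Big|\ge\Delta:=e^{-C_1q}
\end{equation}
for every nonzero $\xi\in\{-1,0,1\}^n$ supported on shallow roots.
\end{lem}
\begin{proof}
{\em (i) Reduction to independent variables.} Label the roots of $Y$ in random order, and write $\alpha_i=e^{-t_i+i\theta_i}$. Then $\beta_i=e^{-d_i+i\theta_i}$ with $d_i=|t_i|$. The joint density of $(y_n,\theta,t)$ is proportional to
\[
|y_n|^{2n}\prod_i|\alpha_i|^2\prod_{i<j}|\alpha_i-\alpha_j|^2
\]
times the Gaussian density of $Y$.

Let $\eta=K^{-c}$, with $c$ a large absolute constant. Condition on $y_n$, $\theta$ and the integers $\lfloor t_i/\eta\rfloor$. Then $t$ ranges over a cube of side $\eta$. We may ignore cubes that contain no regular polynomial. In any other cube, fix a regular {\em reference} polynomial.

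By Lemma \ref{geo}(a), moving within the cube changes each $\alpha_i$, each $\alpha_i-\alpha_j$, and each $z-\alpha_i$ with $|z|=1$ by a relative amount $\lesssim\eta$. So the coefficients of $Y$, and the logarithm of the joint density, change by $\lesssim\eta$. For large $c$, the conditional law is at most twice the uniform law on the cube. At the cost of a factor $2$, we may thus take the $d_i$ to be independent and uniform on intervals of length $\eta$.

It suffices to consider $\xi$ supported on roots that are shallow somewhere in the cube. Such roots stay in $\mathcal A$ throughout the cube. Below, thinness and root counts refer to the reference polynomial.

{\em (ii) One pattern.} Assume $T\ge A$. Given $\xi$, choose a maximal thin subset $M$ of its support, and let $m=|M|\ge1$. Take $f_j$ from Lemma \ref{interp}. Fix $d_i$ for $i\notin M$, and consider the map
\[
\Phi:(d_l)_{l\in M}\mapsto\Big(\sum_i\xi_i\langle f_j,\beta_i\rangle\Big)_{j\in M}.
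\]
Its partial derivatives are given by (\ref{deriv}) and vary by $\lesssim\eta$ over the cube. For large $c$, its Jacobian matrix is within $2K^{-2}$, entrywise, of a fixed diagonal matrix of signs. Since $m<K$,
\[
\|\Phi(d)-\Phi(d')\|_\infty\ge\tfrac12\|d-d'\|_\infty .
\]
If (\ref{gap}) fails for $\xi$, then $\|\Phi\|_\infty\lesssim\Delta$. This confines $(d_l)_{l\in M}$ to a cube of side $\lesssim\Delta$. So the failure probability for $\xi$ is at most $(K^{O(1)}\Delta)^m$.

{\em (iii) Counting patterns.} Fix $M$. Call a disc of radius $\varrho\ge A/T$ {\em full} if it contains at least $\varrho T/(2A)$ of the points indexed by $M$. Every root in the support of $\xi$ lies in a full disc. This is clear for $i\in M$. For $i\notin M$, maximality gives a disc containing $\beta_i$ and $u$ points of $M$, with $u+1>\varrho T/A\ge1$. Then $u\ge1$ and $2u>\varrho T/A$.

Choose one full disc for each root that lies in some full disc. By the Vitali covering lemma, there is a disjoint subfamily whose triples cover all these roots. The radii in the subfamily sum to at most $2Am/T$. By Lemma \ref{geo}(c), the triple of a disc of radius $\varrho\ge1/T$ contains $O(q\varrho T)$ roots. Hence the support of $\xi$ lies in a set of $O(qm)$ roots that is determined by $M$.

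There are at most $n^m$ sets $M$ of size $m$. So the total failure probability is at most
\[
2\sum_{m\ge1}\big(n\,3^{O(q)}K^{O(1)}\Delta\big)^m\le K^{-3}
\]
when $C_1$ is large.

{\em (iv) The case $T<A$.} Here there are at most $3^n\le3^{A\lambda}$ patterns. For each of them, $\sum_i\xi_iv_0(\beta_i)=2\sum_i\xi_id_i$ has modulus below $\Delta$ with probability at most $\Delta/\eta$. The same bound follows.

Adding the failure probability in Lemma \ref{reg} completes the proof.
\end{proof}

\subsection{Analysis of Algorithm \ref{alg}}

Assume the conclusion of Lemma \ref{sep}. Regularity gives $|y_0|\gtrsim1$. No step depends on the phase of $\tilde U$, so we take $\phi=0$. Throughout, $C_2$ is sufficiently large.

{\em Step 1.} By regularity and Rouch\'e's theorem, $\tilde F$ has a root $\tilde\beta_i$ with $|\tilde\beta_i-\beta_i|\lesssim\varepsilon$ for each $i$. It has no other roots in the disc, because $|F|\gtrsim1$ on the circle.

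{\em Step 2.} Let $\mathcal S=\{i:|\tilde\beta_i|^T>K^{-b-3}\}$. The roots indexed by $\mathcal S$ are shallow. For $i\notin\mathcal S$,
\[
|\tilde U(\tilde\beta_i)-Y(\beta_i)|\le K^2K^{-b-3}+K^{O(1)}\delta<K^{-b}/2 .
\]
Therefore $i\in I$ if and only if $|\tilde U(\tilde\beta_i)|<K^{-b}/2$.

{\em Step 3.} Choose $r\in[\delta^{1/T},(2\delta)^{1/T}]$ as far as possible from the numbers $|\tilde\beta_i|$. Either this interval lies below $\frac12\min_i|\beta_i|$, or it has length $\gtrsim1$. In both cases, the circle $|z|=r$ is at distance $\gtrsim1$ from all roots of $F$. The shallow roots lie outside it. On this circle,
\[
|Y|\gtrsim1,\qquad|\tilde U-Y|+|z\tilde U'-zY'|\lesssim\delta .
\]
For $k\ge1$ and a polynomial $P$ with no zeros on the circle, the mean of $z^{1-k}P'/P$ over the circle is $-\sum a^{-k}$, summed over the roots $a$ of $P$ with $|a|>r$. For $k\le T/2$, these sums for $\tilde U$ and for $Y$ therefore differ by $\lesssim\delta r^{-k}\le\sqrt\delta$.

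By (\ref{flip}) and (\ref{vk}), the conjugate of the sum for $Y$ is
\[
km_k+\sum_{i\in\mathcal S}\beta_i^k+\sum_{i\notin\mathcal S\cup I}\beta_i^k+\sum_{i\in I\setminus\mathcal S,\ |\beta_i|>r}\bar\beta_i^{-k}.
\]
Steps 1 and 2 give the last three sums with error $\lesssim\varepsilon r^{-k}\le\sqrt\delta$. For $k=0$, use the identity
\[
\log\frac{|y_0|^2}{|F(0)|}=\sum_id_i-\sum_{i\in I}v_0(\beta_i).
\]
For negative $k$, take conjugates. We obtain estimates with
\[
|\tilde m_k-m_k|\lesssim\sqrt\delta\qquad(|k|\le T/2).
\]

{\em Step 4.} Put $D=\lfloor T/4\rfloor$ and $p=\lceil\log(1/\delta)\rceil=O(q)$. Suppose first that $p\le D$. Let $J=\lfloor D/p\rfloor$, and take a power of the Fej\'er kernel,
\[
\chi(z)=a\bigg(\frac{2-z^J-z^{-J}}{J^2(2-z-z^{-1})}\bigg)^p .
\]
This is a Laurent polynomial of degree at most $D$. We can therefore choose $a$ so that
\begin{equation}\label{part}
\sum_{\omega^{D+1}=1}\chi(z/\omega)=1 .
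\end{equation}
The coefficients of $\chi/a$ are nonnegative and sum to $1$, and the constant coefficient is the largest. Hence $a\le2$. On $\mathcal A$ we have $|\chi(z)|\lesssim(\pi/(J|\arg z|))^{2p}$, with an exponent independent of $p$.

Say that $i\in\mathcal S$ is {\em near} $\omega$ if $|\arg(\tilde\beta_i/\omega)|\le\pi e/J$. The roots near $\omega$ lie in a disc of radius $O(p/T)$, so there are $O(\lambda q)$ of them by Lemma \ref{geo}(c).

If $p>D$, take instead $\chi=1$ and the single point $\omega=1$, and call every $i\in\mathcal S$ near. In this case $n\le4\lambda p$, so the same count holds.

We look for $u\in\{0,1\}^{\mathcal S}$ such that
\begin{equation}\label{local}
\Big|\sum_{i\text{ near }\omega}u_i\langle f,\tilde\beta_i\rangle-\sum_lf_l\tilde m_l\Big|\le\delta^{1/3}
\end{equation}
for every $\omega$ and every $f=z^k\chi(z/\omega)=\sum_lf_lz^l$ with $0\le k\le D$. These $f$ have degree at most $T/2$. Including the indices that are not near $\omega$ changes the first sum by $\lesssim e^{-2p}\le\delta$. Replacing $\tilde\beta_i$ by $\beta_i$ changes it by $\lesssim\delta$. So the indicator of $I\cap\mathcal S$ satisfies (\ref{local}).

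Conversely, let $u$ be any solution, and put $\xi=u-1_{I\cap\mathcal S}$. Then $|\sum_i\xi_i\langle f,\beta_i\rangle|\lesssim\delta^{1/3}$ for all these $f$. Summing over $\omega$ and using (\ref{part}) gives
\[
\Big|\sum_i\xi_iv_k(\beta_i)\Big|\le K^{O(1)}\delta^{1/3}<\Delta\qquad(0\le k\le D).
\]
By Lemma \ref{sep}, $\xi=0$. Thus (\ref{local}) has exactly one solution.

To find it, order $\mathcal S$ cyclically by argument. Each constraint involves at most $B=O(\lambda q)$ consecutive variables. Try every assignment of the first $B$ variables. For each one, sweep around the circle while storing the feasible assignments of the last $B$ variables, and check each constraint once its variables are set. This takes $4^BK^{O(1)}=e^{O(\lambda q)}$ operations.

{\em Step 5.} The set $I$ is now known exactly. On the unit circle, every factor in (\ref{flip}) has modulus $\gtrsim1$. Replacing $\beta_i$ by $\tilde\beta_i$ therefore changes the product by a relative amount $\lesssim\varepsilon$. The coefficient of $z^n$ in $F$ is $\|Y\|^2\gtrsim1$, and it is known to within $\varepsilon$. Scaling the product to this norm gives $\dist(\hat Y,Y)\lesssim\varepsilon$. \hfill$\square$

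\end{document}
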